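# A Short Proof of the One-Bit Capacity Theorem for the Ergodic Fading Interference Channel with Partial CSIT

Claude

*Autonomous unpublished manuscript*

***Abstract:*** **Farsani gave an explicit outer bound for the two-user ergodic fading Gaussian interference channel. He showed that it is achievable to within one bit when each transmitter knows the magnitude of its outgoing cross link. We give a short, self-contained proof of this theorem, with the same bound, the same gap and the same hypotheses. Both directions reduce to one system of four inequalities per receiver, involving two real numbers that act as common-message rates. A rounding device lets a single random code work for all real values of these numbers, so the compact Han–Kobayashi theorem is not needed. The four converse inequalities follow from one linear-estimation bound, without auxiliary random variables, the Csiszár–Körner identity or the entropy power inequality.**

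## I. INTRODUCTION

The capacity region of the two-user Gaussian interference channel (IC) is known only approximately. For fixed gains, Etkin, Tse and Wang [2] showed that the Han–Kobayashi (HK) scheme [3] is within one bit of optimal. Under fading, the interference may be weak at one instant and strong at the next, and the transmitters may know little about the gains. Exact results for special fading laws with full channel state information at the transmitters (CSIT) appear in [9]. A gap that depends on the fading law, without CSIT, appears in [8]. Farsani [1] obtained a one-bit gap for every stationary ergodic fading law, provided each transmitter knows the magnitude of its outgoing cross link.

The converse in [1] builds a bound with two auxiliary variables through the Csiszár–Körner identity. It evaluates that bound by the entropy power inequality (EPI) and then relaxes it. The direct part quotes the seven-inequality form of the HK region, which is a separate theorem of Chong, Motani, Garg and El Gamal [4]. The shorter approach of Telatar and Tse [5], [6, Ch. 6] also relies on [4], and it gives a weaker outer bound than that of [1].

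In this paper we prove the theorem without quoting any multi-user coding theorem. We start from the framework of [5] and of Raja, Prabhakaran and Viswanath [7], in which converse inequalities correspond to decoding error events. Two devices shorten the argument.

- We assign messages to clouds by reduction modulo $\lceil 2^{nc}\rceil$. The usual counts of competing codewords then hold for every real $c$, even if $c$ is negative or exceeds the message rate. Passing to the seven inequalities amounts to intersecting two intervals.
- We supplement the usual genie signal by an observation that carries only the excess of the direct gain over the cross gain. This gives exactly the bound of [1], and treats weak and strong states together.

Section II fixes the model. Section III contains the proofs and ends with a detailed attribution of their ingredients.

## II. PRELIMINARIES AND DEFINITIONS

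Logarithms are to base 2, $\psi(x)=\log(1+x)$ and $x^+=\max(x,0)$. The circularly symmetric Gaussian law $\mathcal{CN}(0,N)$ has density $f_N(z)=(\pi N)^{-1}e^{-|z|^2/N}$. Throughout, $(i,j)$ ranges over $(1,2)$ and $(2,1)$, and all functions are measurable.

***The channel:*** As in [1], receiver $i$ observes

$$Y_{i,t}=S_{ii,t}X_{i,t}+S_{ij,t}X_{j,t}+Z_{i,t}.\tag{1}$$

Each noise sequence is i.i.d. $\mathcal{CN}(0,1)$. The state $\boldsymbol S_t=(S_{11,t},S_{12,t},S_{21,t},S_{22,t})$ is stationary and ergodic, has finite second moments, and is independent of the noise. Its components may be dependent. Both receivers know the state sequence. At time $t$, transmitter $i$ sees $E_{i,t}=\xi_i(\boldsymbol S_t)$ for a given function $\xi_i$.

***Codes:*** The messages $M_1,M_2$ are independent of each other and of the channel, and $M_i$ is uniform on $\lceil2^{nR_i}\rceil$ values. The inputs are $X_{i,t}=x_{i,t}(M_i,E_{i,t})$, subject to

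$$\frac1n\sum_{t=1}^n\mathbb E|X_{i,t}|^2\le P_i.\tag{2}$$

Receiver $i$ estimates $M_i$ from $(Y_i^n,\boldsymbol S^n)$.

***Definition:*** A pair $(R_1,R_2)\in\mathbb R_+^2$ is *achievable* if some sequence of such codes has average error probability tending to zero. The *capacity region* is the closure of the set of achievable pairs.

## III. MAIN RESULTS

Let $\boldsymbol S$ have the law of $\boldsymbol S_t$, and put $E_i=\xi_i(\boldsymbol S)$. A *power policy* $\varphi=(\varphi_1,\varphi_2)$ is a pair of nonnegative functions with $\mathbb E\varphi_i(E_i)\le P_i$. Under this policy, transmitter $i$ produces the signal power $a_i$ and the interference power $b_i$ given by

$$a_i=|S_{ii}|^2\varphi_i(E_i),\qquad b_i=|S_{ji}|^2\varphi_i(E_i).$$

Define

$$\begin{aligned}
A_i&=\mathbb E\,\psi\Big(\frac{(a_i-b_i)^+}{1+b_i}\Big),& B_i&=\mathbb E\,\psi\Big(b_j+\frac{a_i}{1+b_i}\Big),\\
C_i&=\mathbb E\,\psi(a_i+b_j),& D_i&=\mathbb E\,\psi(a_i).
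\end{aligned}\tag{3}$$

These are finite because $\psi(xy)\le\psi(x)+\psi(y)$. Let $\mathfrak R(\varphi)$ be the set of $(R_1,R_2)\in\mathbb R_+^2$ satisfying the seven inequalities

$$\begin{gathered}
R_i\le D_i,\qquad R_1+R_2\le A_i+C_j,\qquad R_1+R_2\le B_1+B_2,\\
2R_i+R_j\le A_i+B_j+C_i,
\end{gathered}\tag{4}$$

and let $\mathfrak R_o=\bigcup_\varphi\mathfrak R(\varphi)$. Since

$$A_i=\mathbb E\big[(\psi(a_i)-\psi(b_i))\,\mathbb 1(|S_{ji}|<|S_{ii}|)\big],$$

the set $\mathfrak R_o$ is exactly the region [1, eq. (45)].

Both directions of the proof use the following system, in which $c_1,c_2$ are unrestricted real numbers:

$$R_i-c_i\le A_i,\qquad R_i-c_i+c_j\le B_i,\qquad R_i+c_j\le C_i,\qquad R_i\le D_i.\tag{5}$$

We begin with the inner bound.

***Proposition 1)*** *Suppose that $|S_{ji}|$ is a function of $E_i$ for both users, and fix a power policy. If real numbers $R_1,R_2,c_1,c_2$ satisfy (5) with every right-hand side reduced by $1$, then $(R_1^+,R_2^+)$ is achievable.*

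*Proof of Proposition 1)* Put $\delta_i=\mathbb E\,\psi\big(b_i/(1+b_i)\big)$. Then $\delta_i<1$, so we may fix $\theta\in(0,1)$ with $\delta_i+\log(1/\theta)<1$ for both users. A subscript $t$ on a function of the state denotes its value at $\boldsymbol S_t$.

*Encoding.* User $i$ has messages $0,\dots,L_i-1$ and clouds $0,\dots,K_i-1$, where $L_i=\lceil2^{nR_i}\rceil$ and $K_i=\lceil2^{nc_i}\rceil$. Message $m$ belongs to cloud $m\bmod K_i$. For any given message, the numbers of other messages, of other messages in its cloud, and of other clouds are at most

$$L_i-1\le2^{nR_i},\qquad\frac{L_i-1}{K_i}\le2^{n(R_i-c_i)},\qquad K_i-1\le2^{nc_i},\tag{6}$$

respectively. These bounds hold for all real $R_i$ and $c_i$.

Draw independent $\mathcal{CN}(0,1)$ variables $V_{i,t}(m)$ and $W_{i,t}(k)$. To send $m$, transmit

$$X_{i,t}(m)=g_{i,t}\Big(V_{i,t}(m)+\sqrt{b_{i,t}}\,W_{i,t}(m\bmod K_i)\Big),\qquad g_i^2=\frac{\theta\varphi_i(E_i)}{1+b_i}.$$

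This is a valid encoder because $b_i$ is a function of $E_i$.

*Decoding.* By symmetry we consider receiver 1. It treats the $V_2$ term as noise, so its total noise variance is

$$N=1+\frac{\theta b_2}{1+b_2},\qquad\text{and}\qquad\mathbb E\log N\le\delta_2.$$

For a message $m$ of user 1 and a cloud $k$ of user 2, set

$$\mu_t(m,k)=S_{11,t}X_{1,t}(m)+S_{12,t}\,g_{2,t}\sqrt{b_{2,t}}\,W_{2,t}(k),$$

$$q(m,k)=\prod_{t=1}^nf_{N_t}\big(Y_{1,t}-\mu_t(m,k)\big).$$

The receiver outputs the message in a pair that maximizes $q$.

*Error probability.* Fix the transmitted messages, and let $\mu^*,q^*$ be the values at the true pair. An error requires a pair with $m$ wrong and $q(m,k)\ge q^*$.

For such a pair, write $\mu(m,k)$ as a *shared* part $\nu$, made from the $V$ and $W$ sequences it has in common with the true pair, plus a *fresh* part. Let $T$ be $N$ plus the variance of the fresh part given the state. There are four types of pairs, and $\nu$ and $T$ depend only on the type. By (6), a type has at most $2^{nr}$ pairs, with $r$ as follows.

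| Type | Cloud of $m$ | $k$ | $r$ | $T$ |
|---|---|---|---|---|
| $A$ | right | right | $R_1-c_1$ | $N+\theta a_1/(1+b_1)$ |
| $B$ | right | wrong | $R_1-c_1+c_2$ | $1+\theta b_2+\theta a_1/(1+b_1)$ |
| $C$ | wrong | wrong | $R_1+c_2$ | $1+\theta b_2+\theta a_1$ |
| $D$ | wrong | right | $R_1$ | $N+\theta a_1$ |

Fix a type, and let $J$ be the corresponding one of $A_1,B_1,C_1,D_1$. Comparing the last column with (3) shows that $\mathbb E\log T\ge J-\log(1/\theta)$. Hence

$$\mathbb E\log(T/N)\ \ge\ J-\log(1/\theta)-\delta_2\ >\ J-1\ \ge\ r.\tag{7}$$

Condition on the states, the noise, and the four $V$ and $W$ sequences actually transmitted. This fixes $Y_1^n$, $\nu$ and $q^*$, while the fresh part keeps independent $\mathcal{CN}(0,T_t-N_t)$ entries. By convolution of Gaussian densities, each $q(m,k)$ of this type has conditional mean

$$p=\prod_tf_{T_t}(Y_{1,t}-\nu_t).$$

By Markov's inequality and the union bound, an error of this type has probability at most

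$$\mathbb E\min\{1,\,2^{nr}p/q^*\}.\tag{8}$$

Given only the states, each of the sequences $\eta_t=(Y_{1,t}-\nu_t)/\sqrt{T_t}$ and $\zeta_t=(Y_{1,t}-\mu_t^*)/\sqrt{N_t}$ is i.i.d. $\mathcal{CN}(0,1)$. The ergodic theorem and the law of large numbers therefore give

$$\frac1n\log\frac{q^*}p=\frac1n\sum_t\log\frac{T_t}{N_t}+\frac{\log e}n\sum_t\big(|\eta_t|^2-|\zeta_t|^2\big)\ \longrightarrow\ \mathbb E\log\frac TN$$

in probability. By (7), the quantity (8) tends to zero. It does not depend on the transmitted messages. Thus the error probability $\epsilon_n$, averaged over codebooks, tends to zero.

*Power.* The left side of (2) depends only on codebook $i$, and its mean over that codebook is at most $\theta P_i$. By Markov's inequality and independence, both constraints hold with probability at least $(1-\theta)^2$. So some pair of codebooks satisfies (2) and has error probability at most $\epsilon_n/(1-\theta)^2$. ■

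The outer bound needs two short lemmas. The first identifies (4) with (5).

***Lemma 1)*** *For arbitrary real $A_i,B_i,C_i,D_i$, a pair $(R_1,R_2)$ satisfies (4) if and only if (5) holds for some real $c_1,c_2$.*

*Proof of Lemma 1)* Apart from $R_i\le D_i$, the system (5) says

$$\begin{aligned}
c_1&\in I_1=[R_1-A_1,\ C_2-R_2],\\
c_2&\in I_2=[R_2-A_2,\ C_1-R_1],\\
c_1-c_2&\in I_3=[R_1-B_1,\ B_2-R_2].
\end{aligned}$$

The three sum-rate inequalities in (4) say that these three intervals are nonempty. In that case the possible values of $c_1-c_2$ form the interval

$$I_1-I_2=[2R_1-A_1-C_1,\ A_2+C_2-2R_2].$$

It meets $I_3$ exactly when $2R_1-A_1-C_1\le B_2-R_2$ and $R_1-B_1\le A_2+C_2-2R_2$. These are the last two inequalities in (4). ■

Every code determines a power policy by

$$\varphi_i=\frac1n\sum_{t=1}^n\varphi_{i,t},\qquad\varphi_{i,t}(e)=\mathbb E|x_{i,t}(M_i,e)|^2.\tag{9}$$

Indeed, $\mathbb E\varphi_i(E_i)\le P_i$ follows from (2) and stationarity.

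***Lemma 2)*** *Fix a code, with policy (9). Let $u,v,w$ be square-integrable functions of the state. Put $Y_t=u_tX_{1,t}+v_tX_{2,t}+Z_t$ and $G_t=w_tX_{1,t}+Z_t'$, where the noises are i.i.d. $\mathcal{CN}(0,1)$ and independent of each other, the messages and the states. Then*

$$I(X_1^n,X_2^n;Y^n\mid G^n,\boldsymbol S^n)\le n\,\mathbb E\,\psi\Big(|v|^2\varphi_2(E_2)+\frac{|u|^2\varphi_1(E_1)}{1+|w|^2\varphi_1(E_1)}\Big).$$

*Proof of Lemma 2)* The left side is at most $\sum_t\big[h(Y_t\mid G_t,\boldsymbol S^n)-\log\pi e\big]$. Given $\boldsymbol S^n$, the inputs $X_{1,t},X_{2,t}$ are independent, with variances $\sigma_i^2\le\varphi_{i,t}(E_{i,t})$. The best affine estimate of $Y_t$ from $G_t$ then has error variance

$$1+|v_t|^2\sigma_2^2+\frac{|u_t|^2\sigma_1^2}{1+|w_t|^2\sigma_1^2}.$$

Since the Gaussian law maximizes entropy, the $t$-th summand is at most the expected logarithm of this variance. That logarithm is nondecreasing and concave in $(\sigma_1^2,\sigma_2^2)$. Replace $\sigma_i^2$ by $\varphi_{i,t}(E_{i,t})$, use stationarity to replace $\boldsymbol S_t$ by $\boldsymbol S$, and apply Jensen's inequality to the average over $t$. ■

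***Theorem 1)*** *For arbitrary CSIT functions $\xi_1,\xi_2$, the capacity region is contained in the closure of $\mathfrak R_o$.*

*Proof of Theorem 1)* Fix a code, with policy (9). In this proof all signals are blocks of length $n$, and all mutual informations are conditioned on $\boldsymbol S^n$. Let $G_i=S_{ji}X_i+Z_i'$, with new independent unit Gaussian noises, and define

$$r_i=\tfrac1nI(X_i;Y_i),\qquad c_i=\tfrac1nI(X_i;G_i).$$

We show that $(r_1,r_2,c_1,c_2)$ satisfies (5). By symmetry it suffices to take $i=1$.

The inputs are independent given the states, so $I(X_2;Y_1\mid X_1)=nc_2$. Therefore $I(X_1,X_2;Y_1)=n(r_1+c_2)$. Lemma 2 with $(u,v,w)=(S_{11},S_{12},0)$ and with $(S_{11},S_{12},S_{21})$ gives, respectively,

$$\begin{aligned}
n(r_1+c_2)&\le nC_1,\\
n(r_1+c_2)&\le I(X_1;G_1)+I(X_1,X_2;Y_1\mid G_1)\le nc_1+nB_1.
\end{aligned}$$

Next let $\tilde Y=S_{11}X_1+Z_1$. Lemma 2 with $(u,v,w)=(S_{11},0,0)$ gives

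$$nr_1\le I(X_1;Y_1\mid X_2)=I(X_1;\tilde Y)\le nD_1.$$

For the last inequality, introduce

$$G'=\rho X_1+Z'',\qquad\rho=\sqrt{(|S_{11}|^2-|S_{21}|^2)^+},$$

with another independent unit Gaussian noise. Put $\kappa=|S_{21}|^2+\rho^2\ge|S_{11}|^2$. At each time, the combination

$$\frac{S_{11}}\kappa\big(\overline{S_{21}}\,G_1+\rho\,G'\big)$$

equals $S_{11}X_1$ plus Gaussian noise of variance $|S_{11}|^2/\kappa\le1$. (If $\kappa=0$, then $S_{11}=0$ and we take the combination to be $0$.) Adding independent noise thus turns $(G_1,G')$ into an output with the same conditional law as $\tilde Y$. Data processing and Lemma 2 with $(u,v,w)=(\rho,0,S_{21})$ give

$$nr_1\le I(X_1;G_1)+I(X_1;G'\mid G_1)\le nc_1+nA_1.\tag{10}$$

So (5) holds, and $(r_1,r_2)\in\mathfrak R(\varphi)$ by Lemma 1. Along a sequence of codes with vanishing error probability, Fano's inequality gives $R_i\le r_i+o(1)$. Each $\mathfrak R(\varphi)$ is closed under decreasing coordinates within $\mathbb R_+^2$, so $(R_1,R_2)$ lies in the closure of $\mathfrak R_o$. ■

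***Remark 1:*** The region is written without a closure in [1]. This makes no difference, because $\mathfrak R_o$ is closed. Komlós's theorem [13] states that an $L^1$-bounded sequence has a subsequence all of whose subsequences have almost surely convergent Cesàro means. Apply it to the policies of a convergent sequence of points of $\mathfrak R_o$. The limit is a policy by Fatou's lemma. By concavity, the averaged points satisfy (4) for the averaged policies. The integrands in (3) are at most $\psi(\|\boldsymbol S\|^2)+\psi(\varphi_1+\varphi_2)$, so they are uniformly integrable, and (4) passes to the limit.

We can now deduce the main theorem, which is [1, Th. 2]. As usual, a negative rate is read as zero.

***Theorem 2)*** *Suppose that $E_1$ determines $|S_{21}|$ and $E_2$ determines $|S_{12}|$, the CSIT being otherwise arbitrary. If $(R_1,R_2)\in\mathfrak R_o$, then $\big((R_1-1)^+,(R_2-1)^+\big)$ is achievable. Thus $\mathfrak R_o$ is the capacity region to within one bit per user.*

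*Proof of Theorem 2)* Choose $\varphi$ with $(R_1,R_2)\in\mathfrak R(\varphi)$. By Lemma 1, (5) holds for some $c_1,c_2$. Each left-hand side in (5) contains exactly one of $R_1,R_2$, with coefficient one. Hence $(R_1-1,R_2-1,c_1,c_2)$ satisfies the hypothesis of Proposition 1. The last assertion follows from Theorem 1. ■

***Remark 2:*** The shifted pair also lies in the explicit HK region [1, eq. (2)]. At $\theta=1$, the quantities $\mathbb E\log(T/N)$ from the table are the terms of that region, with private power fractions $1/(1+b_i)$. Each is at least $J-1$, so Lemma 1 gives the seven inequalities for $(R_1-1,R_2-1)$. If one shifted rate is negative, silence that user and make the other user's signal entirely private.

This completes the proof of the one-bit theorem. A sharper outer bound, with two additional functional parameters, is given in [1, Th. 1]. It is not needed above, but it follows from the same argument with one more step.

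That step uses the conditional EPI [6, Ch. 2]: if $Y$ is a complex random variable and $Z\sim\mathcal{CN}(0,\sigma^2)$ is independent of $(Y,U)$, then $2^{h(Y+Z|U)}\ge2^{h(Y|U)}+\pi e\sigma^2$.

For functions $\beta_i:\mathbb C^4\to[0,1]$ of the state, let $\Omega_i=\{|S_{ji}|<|S_{ii}|\}$ and

$$\Lambda_i=\mathbb E[\psi(\beta_ib_i)\mathbb 1(\Omega_i)],\qquad A_i'=\mathbb E[\psi(\beta_ia_i)\mathbb 1(\Omega_i)]-\Lambda_i.$$

***Proposition 2)*** *For arbitrary CSIT, the capacity region lies in the closure of the union, over $\varphi,\beta_1,\beta_2$, of the regions defined by (4) with $A_i'$ in place of $A_i$, together with $R_j\le C_j-\Lambda_i$. This union is the region [1, eq. (18)].*

*Proof of Proposition 2)* Keep the notation of Theorem 1. It suffices to find $\beta_1$ with

$$c_1\ge\Lambda_1,\qquad I(X_1^n;G'^n\mid G_1^n,\boldsymbol S^n)\le nA_1'.\tag{11}$$

Then $r_2\le C_2-c_1\le C_2-\Lambda_1$, and (10) holds with $A_1'$. The argument for user 2 is symmetric, and Lemma 1 and Fano's inequality finish the proof as before.

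Let $Q$ be an independent uniform time index. Write $X,G,G',\boldsymbol S$ for the values of $X_1,G_1,G',\boldsymbol S$ at time $Q$. Let $U$ consist of $Q$, the values of $G_1$ and of the state at all other times, and the values of $G'$ before time $Q$. The chain rule and the fact that conditioning reduces entropy give

$$c_1\ge I(X;G\mid U,\boldsymbol S),\qquad\tfrac1nI(X_1^n;G'^n\mid G_1^n,\boldsymbol S^n)=I(X;G'\mid G,U,\boldsymbol S).$$

Condition on $\boldsymbol S=\boldsymbol s$. Outside $\Omega_1$ we have $\rho=0$, so the second mutual information vanishes. On $\Omega_1$, the combination used in Theorem 1 is a sufficient statistic for $X$ and has the form $s_{11}X+Z$ with unit noise. Also $\mathbb E[|X|^2\mid\boldsymbol S=\boldsymbol s]=\varphi_1(\xi_1(\boldsymbol s))$. Hence

$$I(X;G,G'\mid U,\boldsymbol S=\boldsymbol s)=\psi(\beta_1(\boldsymbol s)a_1)\quad\text{for some }\beta_1(\boldsymbol s)\in[0,1].$$

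Given $(X,U)$, the signal $G$ has the law of $(s_{21}/s_{11})(s_{11}X+Z)$ plus independent Gaussian noise of variance $1-|s_{21}/s_{11}|^2$. The EPI therefore yields

$$I(X;G\mid U,\boldsymbol S=\boldsymbol s)\ge\psi(\beta_1(\boldsymbol s)b_1).$$

Averaging this inequality over $\Omega_1$ gives the first half of (11). Subtracting it from the preceding equality and averaging gives the second half. ■

### *Discussion on the proof and its sources:*

Theorems 1 and 2 and Proposition 2 are Farsani's results [1]. The contribution here is the shorter derivation, and several of its ingredients are known.

Superposition coding for the IC is due to [3], and the four error types are those of [4]. Placing the private signal at the noise level is the idea of [2]. The fraction $1/(1+b_i)$ and the loss $\delta_i$ correspond to the choice made in [5]. The estimate (8) is the random-coding union bound [11] combined with Markov's inequality. The genie $G_i$ comes from [2], and bounding each rate in four ways is the pattern of the Telatar–Tse converse [5], [6, Ch. 6]. Comparing Gaussian observations by degradation is classical (see [10]). The EPI step in Proposition 2 is Bergmans's argument [12], as used in [1].

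The closest earlier treatment is that of Raja, Prabhakaran and Viswanath [7] for the compound IC. They match converse terms to error events, and they already allow negative sub-message rates. They first prove a coding theorem for nonnegative sub-rates, then admit negative ones by a separate lemma, and compare the bounds through support functions. In [4], the constraints $0\le c_i\le R_i$ produce two extra inequalities, which are removed by passing to other input distributions. The count (6) makes both repairs unnecessary: one code and one error analysis cover all real $c_i$.

On the converse side, the usual genie argument gives $\mathbb E\,\psi\big(a_i/(1+b_i)\big)$ in place of $A_i$, as in [8]. This suffices for a one-bit approximation, but it does not establish the region $\mathfrak R_o$. The extra observation $G'$ replaces $a_i$ by $(a_i-b_i)^+$ through one more use of Lemma 2. It takes the place of the auxiliary variables, the Csiszár–Körner identity and the EPI in the original proof of the one-bit theorem.

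## REFERENCES

[1] R. K. Farsani, "The capacity region of the wireless ergodic fading interference channel with partial CSIT to within one bit," arXiv:1302.1836, 2013.

[2] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, no. 12, 2008.

[3] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, 1981.

[4] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 7, 2008.

[5] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," in *Proc. IEEE ISIT*, 2007.

[6] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[7] A. Raja, V. M. Prabhakaran, and P. Viswanath, "The two user Gaussian compound interference channel," arXiv:0801.3112, 2008.

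[8] J. Sebastian, C. Karakus, and S. Diggavi, "Approximate capacity of fast fading interference channels with no instantaneous CSIT," arXiv:1706.03659, 2017.

[9] L. Sankar, X. Shang, E. Erkip, and H. V. Poor, "Ergodic fading interference channels: Sum-capacity and separability," arXiv:0906.0744, 2009.

[10] G. Kramer, "Outer bounds on the capacity of Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 3, 2004.

[11] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[12] P. P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, no. 2, 1974.

[13] J. Komlós, "A generalization of a problem of Steinhaus," *Acta Math. Acad. Sci. Hungar.*, vol. 18, 1967.
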